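\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\loss}[1]{\ell\bigl(s,#1\bigr)}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{example}{Example}[section]

\title{Minimax Optimality of the Hold-Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
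\maketitle

\begin{abstract}
The hold-out chooses among $M$ learning rules by training them on $n_t$ observations and comparing them on the $n_v=n-n_t$ others. It satisfies oracle inequalities with a remainder of order $\log M/n_v$. Cross-validation and aggregated hold-out use the whole sample for validation, yet their general guarantees are no better. We prove that no procedure can improve on them. For all $n$, $n_v$ and $M$, and for every leading constant, the minimax remainder in bounded least-squares regression is of order $\min\{1,\log M/(n_v+1)\}$, however large $n$ is. The same rate holds in classification under Massart's margin condition when the leading constant exceeds one, and its square root holds when the constant equals one. We also find the cost of competing with rules trained on the full sample, when the best rule has risk $r$ and a regular learning curve. This cost is of order $(r\log M/n)^{1/2}$ in regression and $r^{2/3}(\log M/n)^{1/3}$ in classification. All these rates are attained with a single split of the data.
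\end{abstract}

\section{Introduction}

A statistician who has several learning rules at hand must use one sample for two tasks: training the rules, and deciding which of them to trust. The hold-out gives each task its own part of the data. It trains the candidates $\cA_1,\dots,\cA_M$ on $n_t$ observations, and keeps the one that best predicts the remaining $n_v=n-n_t$. Under standard conditions on the loss and the distribution, the excess risk of the result $\hf$ satisfies, for any $C>1$,
\begin{equation}\label{eq.intro}
\bE\,\loss{\hf}\leq C\min_{1\leq m\leq M}\bE\,\loss{\cA_m(D_{n_t})}+C'\,\frac{\log M}{n_v}\enspace,
\end{equation}
whatever the rules are \cite{GKKW,Massart}. The split is paid for twice in this inequality. The oracle is trained on only $n_t$ observations, and the remainder is that of a sample of size $n_v$.

Cross-validation (CV) is designed to reduce this cost \cite{ArlotCelisse}. It repeats the split, so that each observation serves for both tasks. Aggregated hold-out (Agghoo), studied by Maillard, Arlot and Lerasle \cite{MAL}, also repeats the split, and averages the selected predictors. In experiments, both are clearly better than the hold-out.

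\paragraph{The cost of splitting}
The general theory does not reflect this advantage. The oracle inequalities known for multi-fold CV \cite{vdV,LecueMitchell} and for Agghoo \cite{MAL} have the form \eqref{eq.intro}, with the same $n_t$ and the same $n_v$. Their proofs bound each split separately, so they cannot detect a gain from using several. The authors of \cite{MAL} point to the presence of $n_t$ as a limitation of their result, and report that Agghoo behaves much better than their bounds predict.

The known lower bounds leave room for a large improvement. They concern $M$ fixed predictors, and they are of order $\log M/n$ \cite{Nemirovski,Tsybakov,Lecue}. For the sample sizes of $V$-fold CV, the upper and lower bounds differ by a factor $V$. For those of the leave-one-out, the upper bound is trivial. A finer analysis of CV, or a better way to reuse the data, might thus be expected to bring the remainder down to $\log M/n$.

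\paragraph{Contributions}
We show that this is impossible. For every leading constant $C$, the remainder in \eqref{eq.intro} cannot be improved by more than a constant factor (Theorem~\ref{thm.main}). The lower bound holds for all values of $(n,n_v,M)$, and for a class of losses that includes the 0--1, square, absolute and $\varepsilon$-insensitive losses. It applies to every function of the $n$ observations, even one built with complete knowledge of the rules. In the worst case, the $n_t$ training observations are therefore useless for validation. In particular, the hold-out and Agghoo are minimax optimal for every $C>1$ in bounded least-squares regression.

Three further results complete this one. In classification with $C=1$, the minimax remainder is of order $(\log M/n_v)^{1/2}$, even without label noise (Theorem~\ref{thm.classif}). When the best rule has a regular learning curve, we determine the cost of competing with the oracle trained on all $n$ observations, together with a validation size that attains it (Theorem~\ref{thm.full}). Finally, the lower bound persists when the design is known and the rules are least-squares estimators on $M$ models (Theorem~\ref{thm.erm}).

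The upper bounds used here are classical. The contribution lies in the lower bounds. To our knowledge, they are the first to identify $n_v$, rather than $n$, as the relevant sample size for all procedures.

\medbreak
Section~\ref{sec.setting} defines the minimax problem. Section~\ref{sec.background} recalls the upper bounds and reviews related results. The theorems are stated in Section~\ref{sec.results}, and their scope is discussed in Section~\ref{sec.discussion}. All proofs are in the appendices.

\section{Setting and Definitions}\label{sec.setting}

\subsection{Risk minimization}

Let $(X,Y)\in[0,1]\times\cY$ have unknown distribution $P$, where $\{0,1\}\subset\cY\subset\mathbb R$. Given a loss $g:\cY^2\to\mathbb R_+$, the risk of a predictor $t:[0,1]\to\cY$ is $\bE\,g(t(X),Y)$. We write $s$ for a predictor of minimal risk, and $\ell(s,t)$ for the excess risk of $t$ over $s$. A dataset $D_k=(X_i,Y_i)_{1\leq i\leq k}$ consists of $k\geq0$ independent copies of $(X,Y)$.

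The main lower bound requires only that the loss separates two labels.

\medbreak\noindent
Hypothesis $H_\kappa$, for $\kappa>0$: $g(0,0)=g(1,1)=0$, $\max\{g(0,1),g(1,0)\}\leq1$, and $g(y,0)+g(y,1)\geq2\kappa$ for all $y\in\cY$.
\medbreak

Let $\cP_1$ be the set of distributions under which $Y$ is a $\{0,1\}$-valued function of $X$. Under $H_\kappa$, risk and excess risk coincide on $\cP_1$.

\subsection{Examples}

\begin{example}[Classification]\label{ex.classif}
Here $\cY=\{0,1\}$ and $g(y',y)=\mathbb I\{y'\neq y\}$, so $H_{1/2}$ holds. For $h\in[0,1]$, let $\cP_h$ be the set of distributions satisfying Massart's margin condition $|2\bP(Y=1\mid X)-1|\geq h$. Thus $\cP_0$ contains all distributions, and $h=1$ gives the class $\cP_1$ above.
\end{example}

\begin{example}[Regression]\label{ex.reg}
Here $\cY=[0,1]$. Unless stated otherwise, $g(y',y)=(y'-y)^2$, so $H_{1/4}$ holds. Let $\cP_{\mathrm{reg}}\supset\cP_1$ be the set of all distributions on $[0,1]^2$. The absolute loss satisfies $H_{1/2}$, and the $\varepsilon$-insensitive loss satisfies $H_{1/2-\varepsilon}$ for $\varepsilon<1/2$.
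\end{example}

\subsection{Learning rules and minimax remainder}

A \emph{learning rule} maps each dataset, measurably, to a predictor. Given rules $\cA_1,\dots,\cA_M$, a \emph{procedure} $\hf$ is any further learning rule, possibly randomized. It may depend on the $\cA_m$ in any way, and its output need not be a combination of theirs. This covers CV with or without retraining, Agghoo, stacking and penalization.

\begin{Definition}\label{def.delta}
Let $n\geq1$, $0\leq n_v\leq n$, $n_t=n-n_v$, $M\geq2$ and $C\geq1$. The minimax remainder over a class $\cP$ is
\[
\Delta_C(n,n_v,M;\cP)=\sup_{\cA_1,\dots,\cA_M}\ \inf_{\hf}\ \sup_{P\in\cP}\Bigl\{\bE\,\loss{\hf(D_n)}-C\min_m\bE\,\loss{\cA_m(D_{n_t})}\Bigr\}\enspace.
\]
\end{Definition}

Here $n_v$ only specifies the benchmark: the procedure is under no obligation to split the data. Our lower bounds hold a fortiori for the smaller benchmark $\bE\min_m\ell(s,\cA_m(D_{n_t}))$ used in \cite{MAL}. Throughout, we write
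\[
\psi=\min\Bigl\{1,\frac{\log M}{n_v+1}\Bigr\}\enspace.
\]

\section{Hold-Out and Cross-Validation}\label{sec.background}

\subsection{Background: what a single split achieves}

The hold-out estimator $\hf^{\,\mathrm{ho}}$ is a minimizer, among the predictors $\cA_m(D_{n_t})$, of the empirical risk on the last $n_v$ observations. The next result is standard; see \cite[Section~8.5]{Massart}. A short proof is included in Appendix~\ref{app.general}.

\begin{proposition}\label{prop.ho}
Let $a\geq0$ and $h\in(0,1]$. Suppose that, for every predictor $t$, the variable $Z=g(t(X),Y)-g(s(X),Y)$ satisfies $|Z|\leq1$ and $\bE Z^2\leq(\ell(s,t)+a)/h$. Then, for $n_v\geq1$ and $\theta\in(0,1)$,
\begin{equation}\label{eq.ho}
(1-\theta)\,\bE\,\loss{\hf^{\,\mathrm{ho}}}\leq\bE\min_m\loss{\cA_m(D_{n_t})}+\theta a+\frac{\log M}{\theta h\,n_v}\enspace.
\end{equation}
\end{proposition}

The assumption holds with $a=0$ in classification on $\cP_h$, $h>0$. It holds with $a=h=1$ on $\cP_0$, and with $a=0$, $h=1/4$ in least-squares regression. By convexity, Agghoo also satisfies \eqref{eq.ho} in regression. Its majority-vote version for classification, Majhoo, satisfies it with the right-hand side doubled \cite{MAL}.

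In regression, leading constant one is reached by mixing the predictors $\cA_m(D_{n_t})$ instead of selecting one. The square loss on $[0,1]$ is $1/2$-exp-concave. Hence the progressive mixture rule $\hf^{\,\mathrm{pm}}$, run on the validation sample, satisfies \cite{Catoni,JRT}
\begin{equation}\label{eq.pm}
\bE\,\loss{\hf^{\,\mathrm{pm}}}\leq\bE\min_m\loss{\cA_m(D_{n_t})}+\frac{2\log M}{n_v+1}\enspace.
\end{equation}

\subsection{Related results}

The classical theory of aggregation \cite{Nemirovski,Tsybakov,Lecue} is the case $n_t=0$ of Definition~\ref{def.delta}. For structured rules, splitting can be avoided: projections and affine estimators of a Gaussian mean can be aggregated on their own training data at the classical rates \cite{LeungBarron,Bellec,Peng}. Gains from multiple splits have also been quantified in particular models, such as least-squares density estimation \cite{ArlotLerasle}.

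A second line of work concerns risk estimation. Blum, Kalai and Langford \cite{BKL} show that $V$-fold CV is at least as accurate as a single split. Nachum, Urbanke and Weinberger \cite{NUW} bound the mean squared error of $V$-fold CV from below. Luo and Barber \cite{LuoBarber} limit the power of black-box tests of the performance of an algorithm. Closest in spirit to our work, Gastpar, Nachum, Shafer and Weinberger \cite{GNSW} use parity functions to show that the risk of some learning rules cannot be estimated from their training sample. These results do not give the remainder of an oracle inequality, since a procedure may predict well without estimating any risk.

Our proofs borrow two ideas. The first is additive secret sharing \cite{ISN}; information was already hidden across training examples in \cite{DGR}, for a different purpose. The second is to obtain a narrow threshold from a union of many rare events, as in the tribes function \cite{BenOrLinial}.

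\section{Theoretical results}\label{sec.results}

\subsection{The minimax remainder}

\begin{Theorem}\label{thm.main}
Assume $H_\kappa$ and let $C\geq1$. There exists $c>0$, depending only on $C$ and $\kappa$, such that for all $n\geq1$, $0\leq n_v\leq n$ and $M\geq2$,
\[
\Delta_C(n,n_v,M;\cP_1)\geq c\,\min\Bigl\{1,\frac{\log M}{n_v+1}\Bigr\}\enspace.
\]
The bound is attained with rules that are deterministic, symmetric in the observations and $\{0,1\}$-valued.
\end{Theorem}

The proof is given in Appendix~\ref{app.main}. Matching upper bounds come from \eqref{eq.pm} and from \eqref{eq.ho} with $\theta=1-1/C$, or from the trivial bound $\Delta_C\leq1$ when $n_v=0$.

\begin{corollary}\label{cor.rates}
Uniformly in $(n,n_v,M)$, the following hold, with constants depending only on $C$ and $h$.
\begin{itemize}
\item In least-squares regression, $\Delta_C(n,n_v,M;\cP_{\mathrm{reg}})\asymp\psi$ for every $C\geq1$.
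\item In classification, $\Delta_C(n,n_v,M;\cP_h)\asymp\psi$ for every $C>1$ and $h\in(0,1]$.
\end{itemize}
For $C>1$ and $n_v\geq1$, this order is attained by the hold-out. It is also attained by Agghoo in regression and, for $C>2$, by Majhoo in classification.
\end{corollary}

For $n_v=n/V$ and $V\log M\leq n$, the remainder $V\log M/n$ in the bounds for $V$-fold CV is thus of the right order, for any procedure. For $n_v\in\{0,1\}$, no general oracle inequality has a remainder tending to zero, whatever its leading constant. This is so even with two rules.

The mechanism is simplest for $n_v=0$ and $M=2$. Features can carry shares of secrets, so that a prescribed message becomes readable exactly when a prescribed set of points is present. Give independent uniform labels to a very large set of points. Attach to each set of $n+1$ points the sum, modulo $2$, of their labels and of a hidden bit $m$. The rule that assumes the right value of $m$ recovers the label of a new point from $n$ observations. Without $m$, that label is a fair coin.

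For $n_v>0$, the two requirements pull against each other. Given $m$, a sample of size $n_t$ must predict almost every label. Without $m$, a sample of size $n$ must leave a region of mass about $\psi$ unpredictable. A region fixed in advance does not work when $n_v\ll n/\log M$, because its number of observations fluctuates by more than the validation sample adds to it. We use many overlapping regions instead, and the hard one is whichever happens to be undersampled.

\subsection{Classification with leading constant one}

\begin{Theorem}\label{thm.classif}
In classification, there is an absolute constant $c>0$ such that, for all $h\in[0,1]$, $n\geq1$, $0\leq n_v\leq n$ and $M\geq2$,
\[
c\sqrt\psi\leq\Delta_1(n,n_v,M;\cP_h)\leq4\sqrt\psi\enspace.
\]
\end{Theorem}

See Appendix~\ref{app.weak} for the proof. The upper bound is that of the hold-out. With $h=0$, the theorem says that a single split is optimal for distribution-free classification.

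\subsection{Competing with the full-sample oracle}

One may suspect that Theorem~\ref{thm.main} relies on rules whose risk falls abruptly near the sample size $n_t$. We now exclude such rules from the benchmark. Given $\cA_1,\dots,\cA_M$, call $P$ \emph{$r$-regular} if, for some $m$,
\begin{equation}\label{eq.regular}
\bE\,\loss{\cA_m(D_k)}\leq r\,\frac nk\qquad\text{for all }1\leq k\leq n\enspace.
\end{equation}
The full-sample oracle then has excess risk at most $r$. Any learning curve $k\mapsto r(n/k)^\alpha$ with $\alpha\in[0,1]$ satisfies \eqref{eq.regular}. Define
\[
\Gamma(n,r,M;\cP)=\sup_{\cA_1,\dots,\cA_M}\ \inf_{\hf}\ \sup_{P\in\cP,\ P\ r\text{-regular}}\Bigl\{\bE\,\loss{\hf(D_n)}-r\Bigr\}\enspace.
\]

\begin{Theorem}\label{thm.full}
Let $M\geq2$ and $(\log M)/n\leq r\leq1/8$. There is an absolute constant $c>0$ such that, in least-squares regression,
\[
c\sqrt{\frac{r\log M}{n}}\leq\Gamma(n,r,M;\cP_{\mathrm{reg}})\leq9\sqrt{\frac{r\log M}{n}}\enspace,
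\]
and in classification, for $h\in(0,1]$,
\[
c\,r^{2/3}\Bigl(\frac{\log M}{n}\Bigr)^{1/3}\leq\Gamma(n,r,M;\cP_h)\leq\frac{19}{h}\,r^{2/3}\Bigl(\frac{\log M}{n}\Bigr)^{1/3}\enspace.
\]
The upper bounds are attained by a single split with $n_v=\bigl\lfloor\frac n2\bigl(\frac{\log M}{nr}\bigr)^{\alpha}\bigr\rfloor$, where $\alpha=1/2$ in regression and $\alpha=1/3$ in classification.
\end{Theorem}

This result is also proved in Appendix~\ref{app.weak}. In regression, the rate is of the order of $\min_{\theta>0}\{\theta r+\log M/(\theta n)\}$. For fixed predictors, aggregation removes the trade-off between a leading constant $1+\theta$ and a remainder proportional to $1/\theta$, as \eqref{eq.pm} shows. For learning rules compared on the full sample, this trade-off is unavoidable.

\subsection{Model selection with least-squares estimators}

In the preceding lower bounds, the distribution of $X$ is unknown and informative. This is not needed when the response is real-valued, and the rules can then be empirical risk minimizers.

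\begin{Theorem}\label{thm.erm}
Let $C\geq1$, $n\geq1$, $0\leq n_v\leq n$ and $M\geq2$. There is a finite class of functions $[0,1]\to[0,1]$, partitioned into at most $M$ models, with the following property. Let $\cA_m$ be any least-squares estimator on the $m$-th model. For every procedure $\hf$, the class contains a function $s$ such that, when $X$ is uniform on $[0,1]$ and $Y=s(X)$,
\[
\bE\,\loss{\hf(D_n)}\geq C\min_m\bE\,\loss{\cA_m(D_{n_t})}+\frac{\psi}{2^{18}\,C}\enspace.
\]
\end{Theorem}

The proof, in Appendix~\ref{app.erm}, is the shortest in the paper and can be read first. It shows that neither unlabeled data nor a data-driven penalty can remove the cost of splitting. When $n_v=n/V$, the class has at most $1+\mathrm e^V\log_2M$ binary parameters, whatever $n$ is.

\section{Discussion}\label{sec.discussion}

For arbitrary learning rules, a single split is optimal up to constants. An oracle inequality that improves the order of \eqref{eq.intro} must therefore restrict the rules, for instance through stability or linearity, or exclude noiseless distributions. Theorems~\ref{thm.full} and~\ref{thm.erm} show that a regular learning curve is not enough to give the classical rates, and neither is empirical risk minimization.

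These are worst-case statements, and the rules that attain them are built for the purpose. They do not contradict the gains observed in \cite{MAL} for kernel methods and nearest neighbors. They show that those gains, beyond constant factors, cannot follow from a bound valid for all rules and all distributions. We have made no attempt to optimize the constants.

\medbreak
Two questions are left unsettled here. First, our hard distributions are noiseless, so the bounds say nothing about classes in which the noise level is bounded from below. Second, under Tsybakov's margin condition with a finite exponent $\beta$ and for $C>1$, the hold-out has a remainder of order $\psi^{(\beta+1)/(\beta+2)}$. Theorem~\ref{thm.main} only gives the lower bound $c\psi$ in that case.

\appendix

\section{General results}\label{app.general}

\subsection{Proof of Proposition~\ref{prop.ho}}

Condition on $D_{n_t}$. Let $\ell_m$ be the excess risk of $t=\cA_m(D_{n_t})$, let $Z_m$ be the corresponding variable $Z$, and let $\overline Z_m$ be its mean over the validation sample. Put $\lambda=\theta h\leq1$. Since $\mathrm e^u\leq1+u+u^2$ for $|u|\leq1$,
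\[
\bE\,\mathrm e^{-\lambda Z_m}\leq\exp\bigl(-\lambda[(1-\theta)\ell_m-\theta a]\bigr)\enspace.
\]
Hence $\bE\exp\bigl(\lambda n_v[(1-\theta)\ell_m-\theta a-\overline Z_m]\bigr)\leq1$ for each $m$. Jensen's inequality gives
\[
\bE\max_m\bigl[(1-\theta)\ell_m-\theta a-\overline Z_m\bigr]\leq\frac{\log M}{\lambda n_v}\enspace.
\]
The selected index minimizes $\overline Z_m$, and $\bE\min_m\overline Z_m\leq\min_m\ell_m$. The result follows. \qed

\subsection{Attaching messages to sets of points}

\begin{Definition}
A \emph{scheme} consists of a finite set $U$ with a probability $\nu$, a random key $\omega$ taking finitely many values, and the following functions of $\omega$: an index $m$ taking at most $M$ values, labels $y_u\in\{0,1\}$ for $u\in U$, and messages $\varphi_I$ for the nonempty sets $I\subset U$.
\end{Definition}

Messages that we do not specify are constant, and several messages attached to the same set are concatenated. Let $u_0,u_1,\dots$ be independent with distribution $\nu$, and independent of $\omega$. The point $u_0$ is the test point. Put $S_k=\{u_0,\dots,u_k\}$ and
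\[
\cF_k=\sigma\bigl(u_0,\dots,u_k;\ y_{u_1},\dots,y_{u_k};\ (\varphi_I)_{I\subset S_k}\bigr)\enspace.
\]

\begin{lemma}\label{lem.share}
For every scheme, one can construct a random distribution $P$, taking finitely many values in $\cP_1$, and pairs $(X_i,Y_i)_{i\geq0}$ that are i.i.d.\ with distribution $P$ given $(\omega,P)$, such that $Y_i=y_{u_i}$ and, for every $k$:
\begin{enumerate}
\item[(i)] $\cF_k\subset\sigma(D_k,X_0)$;
\item[(ii)] $(D_k,X_0)$ and $\omega$ are conditionally independent given $\cF_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode the messages as binary vectors of a common length. Given $\omega$, independently for each $I$, draw vectors $(\rho_{I,u})_{u\in I}$ uniformly among those whose sum modulo $2$ is $\varphi_I$. Let $x_u\in[0,1]$ encode $(u,(\rho_{I,u})_{I\ni u})$ through a fixed injection. Let $P$ be the distribution of $(x_u,y_u)$ when $u\sim\nu$, and let $X_i=x_{u_i}$. The $x_u$ are distinct, so $P\in\cP_1$.

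The variables $X_0,\dots,X_k$ give the points $u_i$ and all the shares of each $I\subset S_k$. This proves (i). Now condition on $(\omega,u_0,\dots,u_k)$. If $I\not\subset S_k$, the shares $(\rho_{I,u})_{u\in I\cap S_k}$ are independent and uniform. If $I\subset S_k$, their distribution depends only on $\varphi_I$. The conditional distribution of $(D_k,X_0)$ is therefore $\cF_k$-measurable, which proves (ii).
\end{proof}

By (i), any prediction computed from $\cF_k$ and $m$ can be written $\cA_m(D_k)(X_0)$ for a family of at most $M$ rules. We complete the family by repeating a rule if necessary. By (ii), no procedure predicts $Y_0$ better on average than the best $\cF_n$-measurable prediction. Since a supremum is at least an average, the supremum over $P\in\cP_1$ in Definition~\ref{def.delta} is at least
\begin{equation}\label{eq.average}
\bE\,g\bigl(\hf(D_n)(X_0),Y_0\bigr)-C\,\bE\,g\bigl(\cA_m(D_{n_t})(X_0),Y_0\bigr)\enspace,
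\end{equation}
where the expectations also integrate over $(\omega,P)$.

In the next two appendices, $U$ depends on an integer $L$, whose only role is to make repetitions among the $u_i$ unlikely. The other parameters do not depend on $L$, and $o(1)$ refers to $L\to\infty$. We write $[L]=\{1,\dots,L\}$.

\section{Any leading constant: proof of Theorem~\ref{thm.main}}\label{app.main}

Put $\delta=\kappa/(32C)$ and $d_0=2+4\log_2(1/\delta)$. Hypothesis $H_\kappa$ implies $\kappa\leq1/2$, so $d_0\geq4$. Sums of bits are taken modulo $2$.

\subsection{One block}

The following lemma builds labels that cannot be predicted from fewer than $z$ observations, unless a short key $v$ is known.

\begin{lemma}\label{lem.block}
There are integers $1\leq d\leq\log_2M$ and $w\geq(\log M)/(2d_0)$ with the following property. For every finite set $B$ and every integer $z\geq1$, there exist a uniform vector $v\in\bF_2^d$, random bits $(b(u))_{u\in B}$ and random messages $(\chi_I)_{I\subset B}$ such that, for all distinct $u_0,\dots,u_k\in B$, writing
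\[
\cH=\sigma\bigl(b(u_1),\dots,b(u_k);\ (\chi_I)_{I\subset\{u_0,\dots,u_k\}}\bigr)\enspace,
\]
\begin{enumerate}
\item[(a)] if $k<z$, then with probability at least $1/2$, the bit $b(u_0)$ is uniform given $\cH$;
\item[(b)] if $z-2w<k<z$, then with probability at least $1-\delta^2$, the bit $b(u_0)$ is determined by $\cH$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $\lfloor\log_2M\rfloor\geq(\log M)/2$.

Suppose first that $\lfloor\log_2M\rfloor<d_0$, and take $d=w=1$. Let $v$ and the $b(u)$ be independent uniform bits, and let $\chi_I=v+\sum_{u\in I}b(u)$ for $|I|=z$. If $k<z$, then $\cH$ contains at most one such message, and it is masked by $v$. This proves (a). In (b) we have $k=z-1$, so this message is present, and together with $v$ it gives $b(u_0)$.

Otherwise, take $d=\lfloor\log_2M\rfloor$ and $w=\lceil d/4\rceil$. Let $W$ and $(a(u))_{u\in B}$ be independent and uniform in $\bF_2^{\max(z,d)}$. Let $v$ consist of the first $d$ coordinates of $W$, and put $b(u)=\langle a(u),W\rangle$ and $\chi_{\{u\}}=a(u)$. If $k<z$, then with probability at least $1/2$, $a(u_0)$ lies outside the span of $a(u_1),\dots,a(u_k)$. This proves (a).

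If $z\leq d$, then $v=W$ and (b) is immediate. If $z>d$, then $\cH$ and $v$ determine $W$ as soon as the last $z-d$ coordinates of $a(u_1),\dots,a(u_k)$ span $\bF_2^{z-d}$. A union bound over hyperplanes shows that this fails with probability at most
\[
2^{z-d-k}\leq2^{2w-1-d}\leq2^{1-d/2}\leq\delta^2\enspace.\qedhere
\]
\end{proof}

\subsection{The scheme}

Let
\[
\varepsilon=\min\Bigl\{\frac12,\frac{w}{2(n_v+1)}\Bigr\}\geq\frac{\psi}{4d_0}\enspace,
\]
and let $F$ be the distribution function of $\Bin(n_t,\varepsilon)$. The inequality $F(i-w)\leq\delta F(i)$ holds for $i=0$ and fails for $i\geq n_t+w$. Let $i_*\geq0$ be the largest integer for which it holds, and put $z=i_*+w$. Since it holds at $i_*$ and fails at $z$,
\begin{equation}\label{eq.F}
F(z-2w)\leq\delta F(i_*)\qquad\text{and}\qquad F(z)\leq F(i_*)/\delta\enspace.
\end{equation}
Let $K=\lceil\delta^2/F(z)\rceil$ and $\Lambda=K\varepsilon F(i_*)$. Then $\delta^2\leq KF(z)\leq2$, and so
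\begin{equation}\label{eq.K}
(K-1)F(z)\leq\delta^2\qquad\text{and}\qquad\delta^3\varepsilon\leq\Lambda\leq1\enspace.
\end{equation}

Take $U=\{0,1\}^K\times[L]$. Under $\nu$ the coordinates are independent, the first $K$ are Bernoulli with parameter $\varepsilon$, and the last is uniform. For $j\in[K]$, the block $B_j$ is the set of points whose $j$-th coordinate is $1$.

Apply Lemma~\ref{lem.block} to each block, independently and with threshold $z$, to obtain $(v_j,b_j,\chi^j)$. These objects form the key. Define
\[
m=\sum_{j=1}^Kv_j\in\bF_2^d\qquad\text{and}\qquad y_u=\sum_{j:\,u\in B_j}b_j(u)\enspace.
\]
For each $j$ and each $I\subset B_j$, attach to $I$ the message $\chi^j_I$. If $|I|=z+1$, attach also $v_j$ and $(b_j(u))_{u\in I}$.

For a sample of size $k$, call the block $B_j$ \emph{hidden} if at most $z$ of the terms $u_0,\dots,u_k$ belong to it. Suppose these terms are distinct, which has probability $1-o(1)$ for $k\leq n$. If $B_j$ is not hidden, then $\cF_k$ reveals $v_j$ and all the bits $b_j(u)$, $u\in S_k\cap B_j$. If $B_j$ is hidden, the only available messages from this block are the $\chi_I^j$.

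\subsection{Risk of the rules}

Let $\cA_m(D_k)(X_0)$ equal $Y_0$ when $Y_0$ is determined by $\cF_k$ and $m$, and let it equal $0$ otherwise. On inputs that have probability zero given $m$, let it equal $0$ as well. These rules are deterministic and symmetric.

Take $k=n_t$ and distinct points. If $u_0$ lies in no hidden block, every term of $y_{u_0}$ is revealed. Suppose now that $u_0\in B_j$, and that $B_j$ is the only hidden block. All $v_{j'}$ with $j'\neq j$ are revealed, so $m$ gives $v_j$. All bits of the other blocks are revealed on $S_k$, so the observed labels give $b_j(u_i)$ for the training points $u_i\in B_j$. It remains to find $b_j(u_0)$, which is the situation of Lemma~\ref{lem.block}(b).

An error therefore requires an index $j$ such that $u_0\in B_j$, the number $N_j$ of training points in $B_j$ is less than $z$, and one of the following occurs:
\begin{itemize}
\item another block is hidden;
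\item $N_j\leq z-2w$;
\item $N_j>z-2w$, and the determination in Lemma~\ref{lem.block}(b) fails.
\end{itemize}
Memberships in different blocks are independent, and each block is hidden with probability at most $F(z)$. The loss of the rule is at most $1$ when it errs and $0$ otherwise. By \eqref{eq.F} and \eqref{eq.K},
\begin{align}
\bE\,g\bigl(\cA_m(D_{n_t})(X_0),Y_0\bigr)
&\leq K\varepsilon\bigl[(K-1)F(z)^2+F(z-2w)+\delta^2F(z)\bigr]+o(1)\notag\\
&\leq3\delta\Lambda+o(1)\enspace.\label{eq.rules}
\end{align}

\subsection{Risk of an arbitrary procedure}

Now take $k=n$. Let $E_j$ be the event that $u_0\in B_j$ and $B_j$ is hidden. It occurs if $u_0\in B_j$, at most $i_*$ of the first $n_t$ training points lie in $B_j$, and at most $w-1$ of the last $n_v$ do. By Markov's inequality, the last condition has probability at least $1-n_v\varepsilon/w\geq1/2$. Thus $\bP(E_j)\geq\varepsilon F(i_*)/2$. The events $E_j$ are independent and $\Lambda\leq1$, so
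\[
\bP\Bigl(\bigcup_jE_j\Bigr)\geq1-\mathrm e^{-\Lambda/2}\geq\frac{3\Lambda}{8}\enspace.
\]

Condition on distinct points $u_0,\dots,u_n$ for which some $E_j$ occurs, and fix such a $j$. Enlarge $\cF_n$ by revealing the keys of all other blocks. The resulting $\sigma$-field is generated by these keys and by the $\sigma$-field $\cH$ of block $j$, associated with the points of $S_n\cap B_j$. The other keys are independent of block $j$, and $Y_0$ is the sum of $b_j(u_0)$ and a known bit. By Lemma~\ref{lem.block}(a), with probability at least $1/2$, the label $Y_0$ is conditionally uniform. Any prediction then has conditional expected loss at least $\kappa$. Hence
\begin{equation}\label{eq.proc}
\bE\,g\bigl(\hf(D_n)(X_0),Y_0\bigr)\geq\frac{3\kappa\Lambda}{16}-o(1)\enspace,
\end{equation}
uniformly over procedures.

\subsection{Conclusion of the proof}

By \eqref{eq.rules}, \eqref{eq.proc} and the choice of $\delta$, the quantity \eqref{eq.average} is at least $3\kappa\Lambda/32-o(1)$. For $L$ large enough, it is at least
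\[
\frac{\kappa\Lambda}{16}\geq\frac{\kappa\delta^3}{64\,d_0}\,\psi\enspace.
\]
This proves Theorem~\ref{thm.main}. \qed

\section{Leading constant one: proof of Theorems~\ref{thm.classif} and~\ref{thm.full}}\label{app.weak}

Let $q=1$ in classification and $q=2$ in least-squares regression. Both lower bounds follow from the next proposition, in which the good rule is only slightly better than a guess on a region of mass $\mu$.

\begin{proposition}\label{prop.weak}
Let $c_0=1/(2400\cdot42^4)$. Suppose that $\mu\in(0,1]$ and $G>0$ satisfy
\begin{equation}\label{eq.cond}
\mu(n_v+1)\geq1,\qquad\mu(n_v+1)^2\geq(1-\mu)n,\qquad G^2\leq c_0\min\Bigl\{1,\frac{\log M}{\mu(n_v+1)}\Bigr\}\enspace.
\end{equation}
Put $R_0=\mu/2^q$. For every $\zeta>0$, there exist $M$ rules and a set $\mathcal Q\subset\cP_1$ such that:
\begin{enumerate}
\item[(i)] for each $P\in\mathcal Q$, there is an $m$ such that $\bE\,\ell(s,\cA_m(D_k))$ is at most $R_0+\zeta$ for all $k\leq n$, and at most $R_0(1-G^q)+\zeta$ for $n_t\leq k\leq n$;
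\item[(ii)] every procedure satisfies $\sup_{P\in\mathcal Q}\bE\,\ell(s,\hf(D_n))\geq R_0\bigl(1-(G/2)^q\bigr)-\zeta$.
\end{enumerate}
\end{proposition}

\subsection{Preliminary results}

The three lemmas below are elementary.

\begin{lemma}\label{lem.info}
Let $e$ be a uniform sign, and let $W_1,\dots,W_J$ be finite-valued and conditionally independent given $e$. Then
\[
\bE\bigl[\bE(e\mid W_1,\dots,W_J)^2\bigr]\leq2\sum_{j=1}^J\bE\bigl[\bE(e\mid W_j)^2\bigr]\enspace.
\]
\end{lemma}

\begin{proof}
The mutual information between $e$ and a variable $W$ is $\bE\,\phi(\bE(e\mid W))$, where
\[
\phi(b)=\sum_{k\geq1}\frac{b^{2k}}{2k(2k-1)}\in\Bigl[\frac{b^2}2,b^2\Bigr]\enspace.
\]
Mutual information is subadditive over conditionally independent observations.
\end{proof}

\begin{lemma}\label{lem.maj}
Let $\xi_1,\dots,\xi_N$ be independent signs with mean $\tau>0$, where $N$ is odd and $N\tau^2\leq1$. Then $\bE\,\mathrm{sign}(\xi_1+\dots+\xi_N)\geq\tau\sqrt{N/8}$.
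\end{lemma}

\begin{proof}
Write $N=2l+1$. The expectation vanishes at $\tau=0$, and its derivative in $\tau$ is $N\binom{2l}{l}4^{-l}(1-\tau^2)^l$. Use $\binom{2l}{l}4^{-l}\geq(2N)^{-1/2}$ and $(1-\tau^2)^l\geq1-l\tau^2\geq1/2$.
\end{proof}

\begin{lemma}\label{lem.mom}
If $R\sim\Bin(k,\mu)$ with $k\geq1$, and $0\leq a,b\leq k$, then
\[
\bE\Bigl[\binom Ra\binom Rb\Bigr]\leq\bE\binom Ra\;\bE\binom Rb\;\exp\Bigl(\frac{ab(1-\mu)}{k\mu}\Bigr)\enspace.
\]
\end{lemma}

\begin{proof}
The ratio of the left-hand side to the product of the two means is $\bE\mu^{-J}$. Here $J$ is the size of the intersection of two independent uniform subsets of $[k]$, of sizes $a$ and $b$. Since $\bE\binom Jj\leq\binom bj(a/k)^j$,
\[
\bE\mu^{-J}=\sum_j\bE\binom Jj\Bigl(\frac{1-\mu}\mu\Bigr)^j\leq\Bigl(1+\frac{a(1-\mu)}{k\mu}\Bigr)^b\enspace.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop.weak}}

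\paragraph{The scheme}
Let $U=\{*\}\cup[L]$. The measure $\nu$ gives mass $1-\mu$ to $*$, and spreads the rest uniformly on $[L]$. Put
\[
d=\lfloor\log_2M\rfloor,\qquad\sigma=1+\Bigl\lfloor\frac{n_t}{2(n_v+1)}\Bigr\rfloor\leq n,\qquad\gamma=(42G)^2\leq1\enspace.
\]
Let $R_k\sim\Bin(k,\mu)$ count the terms $u_1,\dots,u_k$ that differ from $*$, and define
\[
N_k=\binom{R_k}{\sigma-1},\qquad N'=\binom{R_n}{\sigma},\qquad\tau^2=\frac{\gamma}{\bE N_{n_t}}\enspace.
\]
If $\sigma=1$, then $N_{n_t}=1$. Otherwise $\bE N_{n_t}\geq(n_t\mu/(\sigma-1))^{\sigma-1}\geq1$, by the first condition in \eqref{eq.cond}. In both cases $\tau\leq1$.

The key consists of the following independent variables: an index $m$ uniform in $\{\pm1\}^d$; uniform signs $(e_u)_{u\in[L]}$; and, for each $I\subset[L]$ of size $\sigma$, a color $a_I$ uniform in $[d]$ and a sign $\xi_I$ with mean $\tau$. The labels are $y_*=0$ and $y_u=(1+e_u)/2$. The message attached to $I$ is
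\[
\varphi_I=\Bigl(a_I,\ m_{a_I}\,\xi_I\prod_{u\in I}e_u\Bigr)\enspace.
\]

When $u_0=*$, the label is known. We therefore condition on $u_0\neq*$, and write $e=e_{u_0}$. Up to an event of probability $o(1)$, the terms $u_i\neq*$ are distinct. Then $S_k$ contains $N_k$ sets $I$ with $u_0\in I$, and $S_n$ contains $N'$ sets $I$ with $u_0\notin I$. If $e$ has conditional mean $\beta$, the best prediction of $Y_0$ has conditional risk $(1-|\beta|^q)/2^q$.

\paragraph{Risk of the rules}
Given $m$, each $I\subset S_k$ containing $u_0$ reveals $\xi_Ie$. Let $\cA_m$ be the best prediction based on these $N_k$ signs, and let $\beta_k^*$ be the conditional mean of $e$ given them. If $u_0=*$, or if a point other than $*$ is repeated, let $\cA_m$ predict $0$. Its average risk is $R_0(1-\bE|\beta_k^*|^q)+o(1)$, which is at most $R_0+o(1)$.

By Lemma~\ref{lem.mom} and the second condition in \eqref{eq.cond}, $\bE N_{n_t}^2\leq\mathrm e^{1/4}(\bE N_{n_t})^2$; this is trivial when $\sigma=1$. The Paley--Zygmund inequality gives
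\[
\bP\bigl(N_{n_t}\geq\tfrac12\bE N_{n_t}\bigr)\geq\tfrac14\mathrm e^{-1/4}\geq\tfrac16\enspace.
\]
On this event, let $N$ be the largest odd integer not exceeding $\min\{N_{n_t},\tau^{-2}\}$. This minimum is at least $1$, so $N$ is at least a third of it, and $\gamma/6\leq N\tau^2\leq1$. For $k\geq n_t$, the majority of $N$ of the revealed signs has correlation at least $\sqrt{\gamma/48}\geq\sqrt\gamma/7$ with $e$, by Lemma~\ref{lem.maj}. Hence $\bE|\beta_k^*|\geq\sqrt\gamma/42-o(1)=G-o(1)$. By Jensen's inequality, the average risk is at most $R_0(1-G^q)+o(1)$ for $n_t\leq k\leq n$.

We now pass from averages to individual distributions. Let $r_k$ be the expected risk of $\cA_m(D_k)$ given $(\omega,P)$. Then $\bE r_k^2$ is the expected product of the losses on two independent draws of $(u_0,\dots,u_k)$. With probability $1-o(1)$, no point other than $*$ is repeated within or across the two draws. Each loss is then a function of the signs $e_{u_0}$ and $(\xi_I)_{I\subset S_k}$ of its own draw, so the two losses are independent given the draws. It follows that $\mathrm{Var}(r_k)=o(1)$.

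By Chebyshev's inequality, $P$ satisfies (i) with probability $1-o(1)$. Let $\mathcal Q$ be the set of its values that do.

\paragraph{Risk of an arbitrary procedure}
Let $\beta=\bE(e\mid\cF_n)$, and condition on the points and the colors. After removing the known signs $e_{u_1},\dots,e_{u_n}$, a set $I$ of color $a$ reveals $m_a\xi_I$ if $u_0\notin I$, and $m_ae\,\xi_I$ if $u_0\in I$. Let $N'_{(a)}$ and $N_{(a)}$ be the numbers of sets of these two kinds.

The signs $m_a$ and $m_ae$ are independent and uniform, and they are observed with independent noise. The conditional mean of $e$ given the messages of color $a$ is thus the product of two independent conditional means. By Lemma~\ref{lem.info}, their second moments are at most $2\tau^2N'_{(a)}$ and $2\tau^2N_{(a)}$. Given $e$, the messages of different colors are independent. Another application of Lemma~\ref{lem.info} bounds the conditional second moment of $\beta$ by $8\tau^4\sum_aN_{(a)}N'_{(a)}$. Averaging over the colors and the points,
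\[
\bE\beta^2\leq\frac{8\tau^4}{d}\,\bE[N_nN']+o(1)\enspace.
\]

Three estimates follow from the choice of $\sigma$. First, $\sigma(\sigma-1)\leq2(\sigma-1)^2\leq n^2/(2(n_v+1)^2)$. By Lemma~\ref{lem.mom} and \eqref{eq.cond},
\[
\bE[N_nN']\leq\mathrm e^{1/2}\,\bE N_n\,\bE N'\enspace.
\]
Second, $\bE N_n\leq\mathrm e\,\bE N_{n_t}$. This is trivial if $\sigma=1$, and otherwise
\[
\frac{\bE N_n}{\bE N_{n_t}}=\prod_{l=0}^{\sigma-2}\frac{n-l}{n_t-l}\leq\Bigl(1+\frac{2n_v}{n_t}\Bigr)^{\sigma-1}\leq\mathrm e\enspace.
\]
Third, $\bE N'\leq(\mu n/\sigma)\,\bE N_n\leq3\mu(n_v+1)\,\bE N_n$. Since $24\,\mathrm e^{5/2}\leq300$ and $d\geq(\log M)/2$, we obtain
\[
\bE\beta^2\leq600\,\gamma^2\,\frac{\mu(n_v+1)}{\log M}+o(1)\leq\frac{G^2}{4}+o(1)\enspace,
\]
by the last condition in \eqref{eq.cond}.

The average risk of any procedure is therefore at least $R_0(1-(G/2)^q)-o(1)$. Risks are at most $1$, and $P\in\mathcal Q$ with probability $1-o(1)$. Hence (ii) holds for $L$ large enough. \qed

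\subsection{Proof of Theorem~\ref{thm.classif}}

Apply Proposition~\ref{prop.weak} with $q=1$, $\mu=1$ and $G=\sqrt{c_0\psi}$. It gives $\Delta_1(n,n_v,M;\cP_1)\geq G/4-2\zeta$ for every $\zeta>0$. Since $\cP_1\subset\cP_h$, the lower bound follows.

The upper bound is trivial if $n_v=0$ or $\psi=1$. Otherwise, apply Proposition~\ref{prop.ho} with $a=h=1$ and $\theta=(\log M/(2n_v))^{1/2}<1$. Excess risks are at most $1$, so the remainder is at most $2\theta+\log M/(\theta n_v)=(8\log M/n_v)^{1/2}\leq4\sqrt\psi$. \qed

\subsection{Proof of Theorem~\ref{thm.full}}

Put $x=\log M/(nr)\in(0,1]$ and $\alpha=1/(4-q)$. In both cases, the rate in the theorem is $rx^\alpha$. Note that $nx^\alpha\geq nx\geq8\log2$.

\paragraph{Upper bounds}
Let $n_v=\lfloor nx^\alpha/2\rfloor\geq nx^\alpha/4$. For an $r$-regular $P$, the best rule trained on $n_t$ observations has expected excess risk at most $rn/n_t\leq r(1+x^\alpha)$. Moreover, $\log M/n_v\leq4rx^{1-\alpha}$. In regression, \eqref{eq.pm} gives the bound $r+9rx^{1/2}$. In classification, \eqref{eq.ho} with $a=0$ and $\theta=x^{1/3}/2$ gives
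\[
(1+x^{1/3})\Bigl[r(1+x^{1/3})+\frac{8rx^{1/3}}{h}\Bigr]\leq r+\frac{19}{h}\,rx^{1/3}\enspace.
\]

\paragraph{Lower bounds}
Define $n_v$, $G$ and $\mu=2^qR_0$ by
\[
n_v+1=\lceil nx^\alpha\rceil,\qquad G^q=\frac{c_0}{16}\,x^\alpha,\qquad r=R_0\Bigl(1-\frac34G^q\Bigr)\enspace.
\]
Then $2r\leq\mu\leq8r\leq1$ and $nx^\alpha\leq n_v+1\leq2nx^\alpha$. The conditions \eqref{eq.cond} hold, because
\begin{gather*}
\mu(n_v+1)\geq2rnx=2\log M\geq1,\qquad\mu(n_v+1)^2\geq2rn^2x\geq n,\\
G^2\leq\frac{c_0}{16}\,x^{1-\alpha}\leq c_0\min\Bigl\{1,\frac{\log M}{\mu(n_v+1)}\Bigr\}\enspace.
\end{gather*}
The first inequality on the last line uses $2\alpha/q=1-\alpha$.

For $\zeta$ small enough, every $P\in\mathcal Q$ is $r$-regular. Indeed, for $n_t\leq k\leq n$, the risk in Proposition~\ref{prop.weak}(i) is at most $R_0(1-G^q)+\zeta\leq r$. For $1\leq k<n_t$, we have $k/n\leq1-x^\alpha\leq1-G^q$, so $rn/k\geq r/(1-G^q)\geq R_0+\zeta$.

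Finally, the bound in Proposition~\ref{prop.weak}(ii) exceeds $r$ by at least $R_0G^q/4-\zeta\geq c_0rx^\alpha/64-\zeta$. Letting $\zeta\to0$ concludes the proof. \qed

\section{Least-squares estimators: proof of Theorem~\ref{thm.erm}}\label{app.erm}

\paragraph{The models}
Put $d=\lfloor\log_2M\rfloor$, $\delta=1/(512C)$, and
\[
\varepsilon=\frac1{2(n_v+1)},\qquad p=(1-\varepsilon)^{n_t},\qquad\lambda=\delta\min\{d,n_v+1\},\qquad K=\Bigl\lceil\frac\lambda p\Bigr\rceil\enspace.
\]
Then $(K-1)p\leq\lambda$, and $\Lambda=Kp\varepsilon$ satisfies $\delta\psi/4\leq\Lambda\leq1$. Also $K\leq1+d\,\mathrm e^{n_t/(n_v+1)}$.

Choose a piecewise constant map $J$ from $[0,1]$ to the subsets of $[K]$, such that the events $\{j\in J(X)\}$ are independent with probability $\varepsilon$ when $X$ is uniform. For $v\in\{0,1\}^K$, define
\[
f_v(x)=\frac12\Bigl(\sum_{j\in J(x)}v_j\bmod2\Bigr)+\sum_{j\in J(x)}2^{-j-2}v_j\in[0,1]\enspace.
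\]
The pair $(x,f_v(x))$ determines $(v_j)_{j\in J(x)}$, and $f_v(x)$ depends on no other coordinate of $v$. Changing one of these coordinates moves $f_v(x)$ by at least $3/8$.

For a $d\times K$ matrix $H$ over $\bF_2$, to be chosen below, the models are the nonempty sets $\{f_v:Hv=m\}$, $m\in\bF_2^d$. Call a coordinate $j$ \emph{unseen} if it belongs to none of the sets $J(X_i)$ of the training sample.

\paragraph{Risk of the rules}
Let $s=f_v$ and $m=Hv$, and write $\cA_m(D_{n_t})=f_{\widehat v}$. This function interpolates the data. So $\widehat v-v$ is supported on unseen coordinates, and it lies in the kernel of $H$. If $f_{\widehat v}(X_0)\neq f_v(X_0)$ at an independent point $X_0$, the following event therefore occurs: for some unseen $j\in J(X_0)$, the $j$-th column of $H$ is a sum of other unseen columns. This event depends neither on $v$ nor on the choice of $\widehat v$.

Draw the columns of $H$ independently and uniformly among the nonzero vectors. Given $j$, the number $Z$ of other unseen coordinates is $\Bin(K-1,p)$. There are $2^Z-1$ nonempty sums, and each equals the $j$-th column with probability at most $1/(2^d-1)$. The event thus has probability at most
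\[
Kp\varepsilon\,\frac{\bE2^Z-1}{2^d-1}\leq\Lambda\,\frac{\mathrm e^{\delta d}-1}{2^d-1}\leq\frac{\delta\Lambda}{\log2}\leq2\delta\Lambda\enspace,
\]
where the second inequality uses the convexity of $u\mapsto\mathrm e^{ud}-1$. Fix a matrix $H$ for which this bound holds. Since the loss is at most $1$, we get $\min_m\bE\,\ell(s,\cA_m(D_{n_t}))\leq2\delta\Lambda$ for every $v$.

\paragraph{Risk of an arbitrary procedure}
Draw $v$ uniformly, and consider the full sample $D_n$. Each $j$ is unseen and belongs to $J(X_0)$ with probability $\varepsilon p(1-\varepsilon)^{n_v}\geq\varepsilon p/2$, independently over $j$. So some $j$ has this property with probability at least $1-\mathrm e^{-\Lambda/2}\geq3\Lambda/8$.

For such a $j$, the bit $v_j$ is uniform given $D_n$, $X_0$ and the other coordinates of $v$. The conditional variance of $f_v(X_0)$ is then at least $(3/16)^2\geq1/32$. The average risk of any procedure is therefore at least $3\Lambda/256$. For some $v$,
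\[
\bE\,\loss{\hf(D_n)}-C\min_m\bE\,\loss{\cA_m(D_{n_t})}\geq\Bigl(\frac3{256}-2C\delta\Bigr)\Lambda=\frac{\Lambda}{128}\geq\frac{\psi}{2^{18}\,C}\enspace.
\]
This proves Theorem~\ref{thm.erm}. \qed

\end{document}
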